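\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\act}{\mathcal A_T}
\newcommand{\ew}{\varepsilon}
\DeclareMathOperator{\cont}{c}
\DeclareMathOperator{\sort}{sort}

\title{Finite Witnesses for Generation in the Limit:\\
A Short Proof by One Sorted Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To generate a language in the limit is to read an arbitrary enumeration of it
and, from some point on, to output only elements of it that have not been read.
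Li, Han, Jiang, and Gao showed that a family of infinite languages can be
generated in this sense if and only if its members have compatible finite
witnesses. The hard part of their theorem converts a generator on sequences
into a generator on sets. We carry out this conversion by one recursion, which
passes through the sample in increasing order and records the mistakes exposed
by its gaps. The witness of a target is then an initial segment of that target.
This gives a short, self-contained proof of the full characterization. With a
small change, the conversion calls the original generator at most $|S|+1$ times
on a sample $S$ and preserves polynomial running time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An adversary lists the elements of an infinite language, in any order and with
any repetitions. After each element a generator makes a guess, and it is never
told whether the guess was right. The generator succeeds if all but finitely
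many guesses are members of the language that had not been listed at the time.

This model is due to \citet{km}, who proved that one generator can handle any
countable family of languages. \citet{rlt} asked which families, countable or
not, can be handled. \citet{lhjg} gave the answer: those whose members $L$ have
finite witnesses $T(L)\subseteq L$ such that, for each finite $S$, the targets
with $T(L)\subseteq S\subseteq L$, if there are any, share infinitely many
points. We give a simpler proof of their theorem, in its full generality.

\paragraph{Normalization: where the difficulty lies.}
The theorem follows in a few lines from a normal form. Given a generator $G$ on
sequences, one needs a single function $g$ on finite sets such that every
target $L$ of $G$ has a finite subset $T_L$ with
\[
 g(S)\in L\setminus S
 \qquad\text{for all finite $S$ with }T_L\subseteq S\subseteq L.
\]
A classical argument gives each target a \emph{locking sequence}, a history
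after which $G$ makes no mistake on that target. The problem is to reach such a
history from $S$ alone. Positive data never show that an output of $G$ is
wrong.

\paragraph{Initial segments: why one recursion is enough.}
Order the universe as $0,1,2,\ldots$. An initial segment $F$ of the target can
show that an output is wrong, because a point below $\max F$ that is missing
from $F$ is missing from the target. We attach a history $w(F)$ to every finite
set $F$. It is inherited from $F\setminus\{\max F\}$ and is prolonged only when
$F$ exposes a further mistake. Along the initial segments of a target, these
histories settle on a locking sequence $w(T_L)$. If
$T_L\subseteq S\subseteq L$, then $T_L$ is an initial segment of $S$ as well, so
$w(S)$ begins with $w(T_L)$. Later gaps in $S$ may mislead the recursion, but
it can only prolong a history that is already locked.

\subsection{Relation to earlier work}

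The characterization (Theorem~\ref{thm:main}) and the normal form are due to
\citet[Theorems~2.3 and~3.1]{lhjg}. So is the short passage from the normal
form to the characterization, which we repeat in Section~\ref{sec:witnesses}.
Our contribution is the construction and proof in
Section~\ref{sec:normalization}.

Their proof is the closest one to ours, and the only earlier one we know. It
first modifies $G$ so that its outputs are always new. It numbers all words and
defines two recursions, each choosing least-numbered extensions that contain
prescribed checkpoint sets. One recursion runs for $|S|$ rounds on the sample
and follows outputs outside $S$. The other runs on the target and follows true
errors. The witness is assembled from a checkpoint, the last error history,
and the valid outputs of all lower-numbered words. An induction then shows that
this witness makes the two recursions agree.

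We keep their idea of extending a history through apparent mistakes. By
counting an unseen output as a mistake only when it falls in a gap, we need
just one recursion, and there is no agreement to prove. The modification of
$G$, the minimality of the choices, the round count, and the witness formula
are no longer needed either.

Locking sequences come from identification in the limit \citep{gold}. They were
introduced by \citet{blum}, and the first two steps of our proof adapt that
argument. \citet{sr} and \citet{fulk} used locking sequences to make learners
independent of the order of their data; see \citet{kss} for related normal
forms. It is also a familiar fact there that an increasing enumeration carries
negative information \citep{osw}. Recently, \citet[Theorem~3.4]{mpvz}
characterized \emph{stable} generation by finite witnesses, by building a
least-extension chain for each target and comparing the chains of two targets.
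They follow changes of output, which can be recognized without negative
information, and for ordinary generation they quote \citet{lhjg}.

Section~\ref{sec:model} states the theorem, and
Sections~\ref{sec:normalization} and~\ref{sec:witnesses} prove it without using
any outside result. Section~\ref{sec:scope} bounds the cost of the
construction, and Appendix~\ref{app:example} runs it on an example.

\section{The model and the theorem}
\label{sec:model}

The universe $\X$ is countably infinite, and a \emph{language} is an infinite
subset of $\X$. A \emph{word} is a finite sequence of points of $\X$. We write
$\ew$ for the empty word, $\cont(\tau)$ for the set of entries of $\tau$, and
$\sigma\cdot\tau$ for concatenation. The notation $\sigma\preceq\tau$ means
that $\sigma$ is a prefix of $\tau$, possibly equal to it. A \emph{text} for $L$
is an infinite sequence whose set of entries is exactly $L$.

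\begin{definition}[Generation in the limit]
A \emph{generator} is any function $G$ from words to $\X$. It \emph{generates}
$L$ if, on each text for $L$, all but finitely many prefixes $\tau$ satisfy
$G(\tau)\in L\setminus\cont(\tau)$. It generates a family if it generates every
member. It is \emph{set-driven} if $G(\tau)$ depends only on $\cont(\tau)$.
\end{definition}

\begin{definition}[Compatible witnesses]
Let $T$ assign a finite set $T(L)\subseteq L$ to each member $L$ of a family
$\cH$. The targets \emph{active} at a finite set $S\subseteq\X$ are the members
of
\[
 \act(S)=\{L\in\cH: T(L)\subseteq S\subseteq L\}.
\]
We call $T$ \emph{compatible} if $\bigcap\act(S)$ is infinite for every finite
$S$ with $\act(S)\neq\varnothing$.
\end{definition}

\begin{theorem}[Finite-witness characterization; \citealp{lhjg}]
\label{thm:main}
For an arbitrary family $\cH$ of infinite subsets of $\X$, these statements are
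equivalent:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
 \item Some generator generates $\cH$.
 \item Some set-driven generator generates $\cH$.
 \item $\cH$ has a compatible assignment of finite witnesses.
\end{enumerate}
\end{theorem}

Relabeling the points changes none of these statements, so from now on
$\X=\N_0=\{0,1,2,\ldots\}$. An \emph{initial segment} of a set consists of its
$n$ smallest elements, for some $n\ge0$. For finite $F$, the word $\sort(F)$
lists $F$ in increasing order.

\section{Normalization in one pass}
\label{sec:normalization}

\begin{theorem}[Normalization]\label{thm:normal}
For each generator $G$ there is a function $g$ from finite sets to $\X$ with
the following property. Every language $L$ generated by $G$ has an initial
segment $T_L$ such that
\begin{equation}\label{eq:lock}
 g(S)\in L\setminus S
 \qquad\text{for all finite $S$ with }T_L\subseteq S\subseteq L.
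\end{equation}
\end{theorem}

\subsection{The recursion}

A word $\tau$ is a \emph{mistake on} a set $A$ if $\cont(\tau)\subseteq A$ and
$G(\tau)\notin A\setminus\cont(\tau)$. A nonempty finite set $F$
\emph{exposes} $\tau$ if $\tau$ is a mistake on $F$ and $G(\tau)\le\max F$.

Put $w(\varnothing)=\ew$. For nonempty finite $F$, let
$F^-=F\setminus\{\max F\}$ and put
\begin{equation}\label{eq:w}
 w(F)=
 \begin{cases}
  \tau\cdot\sort(F)&\text{if $F$ exposes some }\tau\succeq w(F^-),\\
  w(F^-)&\text{otherwise.}
 \end{cases}
\end{equation}
In the first case we fix any one such $\tau$ and say that $w$ \emph{jumps} at
$F$. By induction, $\cont(w(F))\subseteq F$, and $w(E)\preceq w(F)$ whenever
$E$ is an initial segment of $F$. Define
\begin{equation}\label{eq:g}
 g(S)=G\bigl(w(S)\cdot\sort(S)\bigr).
\end{equation}
This definition refers to no target.

\subsection{Why an initial segment suffices}

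\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $G$ generate $L$, and let $L_n$ consist of the $n$ smallest elements of
$L$. For $n\ge1$, the sets $L_n$ and $L$ agree up to $\max L_n$. Hence every
word exposed by $L_n$ is a mistake on $L$, and every mistake on $L$ is exposed
by $L_n$ for all large $n$.

\emph{Step 1: $w$ jumps at only finitely many $L_n$.}
Otherwise the words $w(L_0)\preceq w(L_1)\preceq\cdots$ grow to an infinite
sequence in $L$. A jump at $L_n$ puts all of $L_n$ into this sequence, so it is
a text for $L$. Each jump also contributes a new prefix $\tau$ that is a
mistake on $L$. This is impossible, since $G$ generates $L$.

\emph{Step 2: the final word locks.}
Choose $N$ so that $w$ jumps at no $L_n$ with $n>N$, and put $T_L=L_N$. Then
$w(L_n)=w(T_L)$ for all $n\ge N$. No word $\tau\succeq w(T_L)$ is a mistake on
$L$, because some $L_n$ with $n>N$ would expose it and cause a jump.

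\emph{Step 3: every larger sample inherits the lock.}
Let $S$ be finite with $T_L\subseteq S\subseteq L$. Then $T_L$ is an initial
segment of $S$, so the word $w(S)\cdot\sort(S)$ extends $w(T_L)$. Its set of
entries is $S$, and by Step~2 it is not a mistake on $L$. Thus
$g(S)\in L\setminus S$.
\end{proof}

\section{From normalization to witnesses}
\label{sec:witnesses}

The remaining implications are argued as in \citet[Section~4]{lhjg}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(iii). Take $g$ and $T(L)=T_L$ from Theorem~\ref{thm:normal}.
Suppose that $\act(S)$ is nonempty and that $C=\bigcap\act(S)$ is finite. Each
$L\in\act(S)$ has $T_L\subseteq S\subseteq C\subseteq L$, so
$g(C)\in L\setminus C$ by \eqref{eq:lock}. Then $g(C)$ lies in every active
target but not in their intersection, which is absurd.

(iii)$\Rightarrow$(ii). On a word whose set of entries is $S$, output the least
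point of the infinite set $\bigl(\bigcap\act(S)\bigr)\setminus S$, or $0$ if no
target is active. A text for $L\in\cH$ shows all of $T(L)$ in some prefix. From
that prefix on, $L$ is active and the output is in $L\setminus S$.

(ii)$\Rightarrow$(i). A set-driven generator is a generator.
\end{proof}

\section{Scope and computational cost}
\label{sec:scope}

The proof of Theorem~\ref{thm:main} is now complete. The normalization of
\citet{lhjg} has two further properties: each value of $g$ needs finitely many
calls to $G$, and $g$ is computable when $G$ is. They give no bound on the
running time. Limiting the search in \eqref{eq:w} yields both properties, with
an explicit bound.

\begin{corollary}[Efficient normalization]\label{cor:efficient}
In Theorem~\ref{thm:normal}, $g$ can be chosen so that $g(S)$ is computed with
at most $|S|+1$ calls to $G$. If $G$ is computable, then so is $g$. If $G$ runs
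in polynomial time, with points written in binary, then so does $g$.
\end{corollary}

\begin{proof}
List all words as $u_0,u_1,\ldots$, where $u_0=\ew$ and $u_i=(x_1,\ldots,x_m)$
if the binary expansion of $i\ge1$ is $10^{x_1}10^{x_2}\cdots10^{x_m}$. In
\eqref{eq:w}, allow only $\tau\in\{u_0,\ldots,u_{|F|-1}\}$, and take the first
one that qualifies. Steps~1 and~3 are unaffected. Step~2 still holds because
any given word is allowed at $L_n$ for all large $n$.

To find $w(S)$, evaluate $G$ on $u_0,\ldots,u_{|S|-1}$ and run through the
initial segments of $S$, testing at most $|S|$ words at each. One more call
gives \eqref{eq:g}. The word $u_i$ has $O(\log(i+2))$ entries, each of value
$O(\log(i+2))$. Every value of $w$ that occurs is $\ew$ or has the form
$u_i\cdot\sort(F)$ with $i<|S|$ and $F\subseteq S$. So all the words involved
have size polynomial in that of $S$, and the claims follow.
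\end{proof}

\paragraph{What is not claimed.}
The corollary bounds the work per output. It does not bound the size of $T_L$
or the time until the outputs become correct. The separation-width hierarchy
of \citet{lhjg}, which concerns the smallest possible witnesses, is a separate
result that we neither use nor reprove. Their proof has been checked in Lean,
whereas ours has not been formalized.

\appendix
\section{The recursion on an example where sorting fails}
\label{app:example}

The following generator is taken from \citet[Appendix~A]{lhjg}. The target is
$L=\{1,2,3,\ldots\}$. Put $G(\ew)=1$. For nonempty $\tau$ with largest entry
$m$, put $G(\tau)=0$ if $\tau$ is strictly increasing and
$\cont(\tau)\ne\{1,\ldots,m\}$, and $G(\tau)=m+1$ otherwise. The mistakes on
$L$ are the strictly increasing words in $L$ that skip a point. The text
$1,2,3,\ldots$ has no such prefix, and every other text for $L$ has only
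finitely many, so $G$ generates $L$. The rule $S\mapsto G(\sort(S))$ does not:
it outputs $0$ infinitely often on the text $1,3,2,5,4,\ldots$.

Now run \eqref{eq:w}. The set $\{1\}$ exposes no word, so $w(\{1\})=\ew$. The
set $\{1,2\}$ exposes only the word $(2)$, so $w(\{1,2\})=(2,1,2)$. No extension
of this word is strictly increasing, and there are no further jumps along $L$.
We may therefore take $T_L=\{1,2\}$, and $g(S)=\max S+1$ for every finite $S$
with $\{1,2\}\subseteq S\subseteq L$.

\end{document}
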